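\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ddt}{\frac{\textnormal{d}}{\textnormal{d}t}}

\begin{document}

\title{Almost complete and equable networks from monotone ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A heteroclinic network realizes a digraph if its equilibria and connections reproduce the vertices and edges. Ashwin, Castro and Lohse showed that every transitive digraph without 1-cycles, 2-cycles or $\Delta$-cliques has a robust realization that is an almost complete, equable subnetwork of a closed network. We give a short proof of this theorem. The closed network is a union of coordinate spheres, on each of which every ratio of coordinates is monotone in time. This fact replaces the absorbing region, the Lyapunov-type function and the gradient potential of the original proof, and it gives the sets of connections explicitly. One extra factor in the vector field makes the closed network clean.
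\end{abstract}

\section{Introduction}

Heteroclinic networks describe dynamics that switches repeatedly between saddle equilibria, and symmetry can make them robust: see Krupa \cite{Kru97}. Ashwin and Postlethwaite \cite{AshPos13} asked how to design a network with a prescribed directed graph. Their simplex method puts one node on each coordinate axis and a connection in a coordinate plane for each edge. A node with several outgoing edges then has an unstable manifold of dimension at least two, and one would like to know where the rest of this manifold goes.

Ashwin, Castro and Lohse \cite[Theorem 3.1]{ACL20} answered this for graphs without 1-cycles, 2-cycles or $\Delta$-cliques. One can arrange that almost all of each unstable manifold goes to the prescribed nodes, and that the remainder goes to finitely many separating nodes. Later work has addressed related questions in other settings. Castro and Lohse \cite{CasLoh25} complete networks made of two cycles by adding edges, and Garrido-da-Silva and Soares \cite{GarSoa26} obtain almost complete realizations in coupled cell systems of higher dimension.

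The proof in \cite{ACL20} takes the realization from \cite{AshPos13} and then has three stages. It finds an absorbing annulus, shows with a Lyapunov-type function that trajectories leaving a node approach the subspace of outgoing directions, and studies the critical points of a potential on that subspace. In this paper we replace all three stages by the two identities (\ref{eq:ratios}) below. They show that all ratios of coordinates are monotone, so that convergence of trajectories reduces to convergence of monotone functions. The same identities determine the equilibria and the connections. We use no result of \cite{ACL20} or \cite{AshPos13}.

Several ingredients have earlier sources. Our vector field is that of \cite{ACL20}, for equal parameters, with the radial part changed to make the unit sphere invariant. The subspaces $Q_j$, the separating nodes and the observation that the largest outgoing coordinate selects the next node are all in \cite{ACL20}. The robustness argument is the usual one, as in \cite{AshPos13,Kru97}, and reduction to an invariant sphere is familiar from the work of Field \cite{Fie96}. In the variables $x_k^2$ the flow on the sphere is a replicator equation, and (\ref{eq:ratios}) is an instance of the quotient rule for such equations, see Hofbauer and Sigmund \cite{HofSig98}. Selection of the initial leader under quadratic growth goes back at least to Eigen and Schuster \cite{EigSch79}; see also Le et al.\ \cite{Le25} for a recent use of ratios to identify the winner. Our contribution is to apply this monotonicity, in both directions of time, to the whole closure of each unstable manifold.

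Section~\ref{sec:networks} fixes the terminology. Section~\ref{sec:realization} proves the theorem and then shows, in Proposition~\ref{prop:clean}, how to make the closed network clean. Section~\ref{sec:example} gives an example, and we end with a discussion in Section~\ref{sec:discussion}.

\section{Networks and their graphs}\label{sec:networks}

The definitions in this section follow \cite{ACL20}. Let $\dot x=f(x)$ be a smooth system on $\R^n$ with flow $\varphi$ and a bounded globally attracting open set. Let $N=\{\xi_1,\ldots,\xi_m\}$ be a set of hyperbolic equilibria, called \emph{nodes}, with no homoclinic connections. We write
$$
C_{ji}=W^u(\xi_j)\cap W^s(\xi_i),\qquad C(N)=\bigcup_{i\neq j}C_{ji}.
$$
An invariant set is \emph{indecomposable} if, for every $\epsilon>0$, any two of its points $a,b$ are joined by a chain $a=a_0,\ldots,a_r=b$ in the set with $|\varphi(t_l,a_l)-a_{l+1}|<\epsilon$ for some times $t_l>1$.

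\begin{definition}
A \emph{heteroclinic network} between the nodes $N$ is an indecomposable invariant set $\Sigma$ with $N\subset\Sigma\subset N\cup C(N)$. It \emph{realizes} the digraph that has an edge $j\to i$ whenever $i\neq j$ and $C_{ji}\cap\Sigma\neq\emptyset$. The network is
\begin{itemize}
\item \emph{almost complete} if $W^u(\xi_j)\setminus\Sigma$ has measure zero in $W^u(\xi_j)$ for each $j$;
\item \emph{equable} if, for each $j$, the non-empty sets $C_{ji}\cap\Sigma$ with $i\neq j$ are manifolds of one and the same dimension;
\item \emph{clean} \cite{Fie17} if it is compact and contains $W^u(\xi_j)$ for each $j$.
\end{itemize}
\end{definition}

A digraph is \emph{transitive} if there is a directed path from any vertex to any other. A \emph{$\Delta$-clique} is a triangle with edges $j\to i$, $j\to k$ and $i\to k$. We ignore the trivial graph with one vertex.

The group $\Z_2^n$ acts on $\R^n$ by changing the signs of coordinates. For an equivariant vector field all coordinate subspaces are invariant, so each coordinate keeps its sign along a trajectory. As in \cite[Section 4]{ACL20}, symmetric copies are identified: a node is a group orbit of equilibria, and its stable and unstable manifolds are the unions of those of its members. A realization of a graph is \emph{robust} if every sufficiently $C^1$-close equivariant vector field realizes the same graph between the continued nodes.

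We need two standard consequences of the stable manifold theorem, for which see \cite{PalMel82}.
\begin{itemize}
\item[(F1)] If a closed invariant submanifold passes through a hyperbolic equilibrium, and its tangent space there contains the unstable (stable) eigenspace, then it contains the unstable (stable) manifold.
\item[(F2)] Hyperbolic equilibria, and planar connections from a hyperbolic saddle to a hyperbolic sink, persist under $C^1$-small perturbations.
\end{itemize}

\section{Realization on a union of spheres}\label{sec:realization}

The following is \cite[Theorem 3.1]{ACL20}, with the two networks specified.

\begin{theorem}\label{thm:main}
Suppose the transitive digraph $G$ has $n$ vertices and contains no 1-cycle, 2-cycle or $\Delta$-clique. There is a $\Z_2^n$-equivariant vector field on $\R^n$, with nodes $N=\{\xi_1,\ldots,\xi_n\}$ and a finite set $N'$ of further nodes, such that
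\begin{itemize}
\item[(a)] $\Sigma=N\cup C(N)$ is a heteroclinic network realizing $G$, and the realization is robust to $\Z_2^n$-equivariant perturbations;
\item[(b)] $\Sigma$ is almost complete and equable;
\item[(c)] the closure $\Sigma'$ of $\Sigma$ is a heteroclinic network between $N\cup N'$.
\end{itemize}
\end{theorem}

\begin{proof}
Label the vertices $1,\ldots,n$ and put $O_j=\{i: j\to i\}$. The hypotheses give $j\notin O_j$ and
\begin{equation}
\mbox{the only edges within $\{j\}\cup O_j$ are the edges $j\to i$, $i\in O_j$,}
\label{eq:star}
\end{equation}
since any other edge would create a 1-cycle, a 2-cycle or a $\Delta$-clique. Consider the equivariant system
\begin{equation}
\dot x_k=f_k(x):=x_k(p_k-\lambda),\qquad
p_k:=x_k^2+2\sum_{i\to k}x_i^2,\qquad
\lambda:=\sum_l x_l^2p_l .
\label{eq:system}
\end{equation}
We have $\ddt|x|^2=2\lambda(1-|x|^2)$ and $\lambda>0$ for $x\neq0$, so the unit sphere is invariant and attracts every non-zero solution. The pairs $\xi_j:=\{\pm e_j\}$ of unit coordinate vectors are equilibria. Let $Q_j$ be the span of $e_j$ and the $e_i$ with $i\in O_j$, and let $S_j$ be the unit sphere of $Q_j$. Both are invariant.

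\paragraph{Step 1 -- monotone ratios:}
On $S_j$, property (\ref{eq:star}) gives $p_j=x_j^2$ and $p_i=x_i^2+2x_j^2$ for $i\in O_j$. So for $i,k\in O_j$, whenever the coordinates involved are non-zero,
\begin{equation}
\ddt\log\left|\frac{x_i}{x_j}\right|=x_i^2+x_j^2,\qquad
\ddt\log\left|\frac{x_i}{x_k}\right|=x_i^2-x_k^2 .
\label{eq:ratios}
\end{equation}
The subset of $S_j$ where $|x_i|=|x_k|$ is invariant, because $p_i=p_k$ there. Thus neither right-hand side changes sign, and every ratio of non-zero coordinates is monotone along a trajectory in $S_j$. For each non-zero coordinate $x_l$, the sum $x_l^{-2}=\sum_r x_r^2/x_l^2$ therefore has limits in $[1,\infty]$ as $t\to\pm\infty$. Since signs are preserved, \emph{every trajectory in $S_j$ converges in both directions of time}. The limits are necessarily equilibria.

At an equilibrium all ratios are constant. By (\ref{eq:ratios}), \emph{an equilibrium in $S_j$ other than $\pm e_j$ has $x_j=0$, and its non-zero coordinates have equal modulus}. In particular there are finitely many. Let $N'$ consist of the equilibria in $S_1\cup\cdots\cup S_n$ that do not belong to $N$.

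\paragraph{Step 2 -- eigenvalues:}
Let $\zeta$ be an equilibrium in $S_j$, let $I=\{k:\zeta_k\neq0\}$ and let $s=\#I$. By Step 1 and (\ref{eq:star}), there are no edges within $I$, and $\zeta_k^2=1/s$ for $k\in I$. On the coordinate subspace $\R^I$ we have $f_k=x_k^3-x_k\sum_l x_l^4$, so
$$
Df(\zeta)v=\frac2s\big(v-2\langle\zeta,v\rangle\zeta\big),\qquad v\in\R^I .
$$
The eigenvalues on $\R^I$ are $-2/s$ along $\zeta$ and $2/s$ orthogonally to it. For $k\notin I$, symmetry makes $e_k$ an eigenvector, with eigenvalue
\begin{equation}
p_k(\zeta)-\lambda(\zeta)=\frac{2m_k-1}{s}\neq0,\qquad m_k:=\#\{i\in I: i\to k\}.
\label{eq:transverse}
\end{equation}
Hence all nodes are hyperbolic. At $\xi_j$ the unstable directions are the $e_i$ with $i\in O_j$, so $W^u(\xi_j)\subset S_j$ by (F1).

There are no homoclinic connections. Indeed, $\zeta$ and its unstable eigenspace span a coordinate subspace, which contains $W^u(\zeta)$ by (F1). In this subspace the stable manifold of $\zeta$ lies in the invariant line $\R\zeta$, on which $\zeta$ is a sink. A connection to another copy of $\zeta$ would require a change of sign.

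\paragraph{Step 3 -- the sets of connections:}
Take $x\in S_j$ with $x_j\neq0$. By (\ref{eq:ratios}) the ratios $|x_i/x_j|$ are bounded in backward time. The backward limit thus has non-zero $j$th coordinate, and by Step 1 it belongs to $\xi_j$. Hence
$$
W^u(\xi_j)=\{x\in S_j: x_j\neq0\}.
$$
The only other nodes of $N$ in $S_j$ are the $\xi_i$ with $i\in O_j$. For these,
\begin{equation}
C_{ji}=\{x\in S_j: x_jx_i\neq0,\ |x_i|>|x_k|\mbox{ for all }k\in O_j\setminus\{i\}\}.
\label{eq:connections}
\end{equation}
To see this, note that on the right-hand set the ratios $|x_j/x_i|$ and $|x_k/x_i|$ do not increase. The forward limit $\zeta$ then has $\zeta_i\neq0$ and $|\zeta_k|<|\zeta_i|$ for all $k\in O_j\setminus\{i\}$, so $\zeta\in\xi_i$ by Step 1. Conversely, if $x_i=0$ or some such $k$ has $|x_k|\geq|x_i|$, then this remains true for all time and the limit is not in $\xi_i$.

By (\ref{eq:connections}), each $C_{ji}$ with $i\in O_j$ is non-empty and open in $W^u(\xi_j)$, so they all have dimension $\#O_j$. Together they cover $S_j$ except for points in the hyperplanes $x_j=0$, $x_i=0$ and $x_i=\pm x_k$, which form a set of measure zero. Thus $\Sigma$ has graph $G$, it has the properties in (b), and its closure is
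$$
\Sigma'=S_1\cup\cdots\cup S_n .
$$

\paragraph{Step 4 -- indecomposability and robustness:}
To join $a$ to $b$ in $\Sigma$ by a chain, follow $a$ until it is near its forward limit, then follow connections along a directed path in $G$ to the backward limit of $b$, and finally jump onto the trajectory of $b$. The path exists because $G$ is transitive. Signs cause no difficulty, since for $j\to i$ each of $\pm e_j$ connects to each of $\pm e_i$. So $\Sigma$ is a heteroclinic network. Its closure is also indecomposable, as a chain may use its first jump to enter $\Sigma$ and its last to leave. By Steps 1 and 2, $\Sigma'$ consists of the nodes $N\cup N'$ and connections between them. This proves (c).

Under a small equivariant perturbation, each $\xi_j$ continues along its axis, and its Jacobian remains diagonal with entries of the same signs. By (F1) we still have $W^u(\xi_j)\subset Q_j$. This excludes connections from $\xi_j$ to $\xi_k$ for $k\notin\{j\}\cup O_j$, and homoclinic connections are excluded as in Step 2. For an edge $j\to i$, the invariant $(x_j,x_i)$-plane contains a connection from the saddle $\xi_j$ to the sink $\xi_i$, by (\ref{eq:transverse}) and (\ref{eq:connections}). It persists by (F2). The perturbed set $N\cup C(N)$ therefore has graph $G$ and is indecomposable as before, which completes (a).
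\end{proof}

The network $\Sigma'$ need not be clean, because the eigenvalues (\ref{eq:transverse}) at a separating node can be positive. In \cite[Section 6]{ACL20} it is proposed to remedy this by making these nodes transversely stable, and the task of doing so explicitly is left open. In our setting one factor suffices.

\begin{proposition}\label{prop:clean}
In (\ref{eq:system}), replace $p_k$ by
$$
p_k:=x_k^2+2\sum_{i\to k}x_i^2q_i^3,\qquad\mbox{where}\quad q_i:=x_i^2+\sum_{l\in O_i}x_l^2 .
$$
Then Theorem~\ref{thm:main} holds with the same $\Sigma$ and $\Sigma'$, and $\Sigma'$ is clean.
\end{proposition}

\begin{proof}
We still have $\lambda>0$ for $x\neq0$. The flow on $S_j$ is unchanged, by (\ref{eq:star}) and because $q_j=1$ there. So is the flow on each subspace $\R^I$ of Step 2, as there are no edges within $I$. Only the eigenvalues (\ref{eq:transverse}) can change. Since $q_i(\zeta)=1/s$ for $i\in I$, they become
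$$
\frac{2m_k}{s^4}-\frac1s .
$$
For $s=1$ these are the old values. For $s\geq2$ they are negative, because $m_k\leq s$. Hence the proof of the theorem applies. Moreover, at a node $\zeta\in N'$ the unstable eigenspace is now tangent to the unit sphere of $\R^I$, which lies in some $S_j$. By (F1), $W^u(\zeta)\subset\Sigma'$. Thus the compact network $\Sigma'$ contains the unstable manifolds of all its nodes.
\end{proof}

\section{Example: the Kirk and Silber network}\label{sec:example}

The graph of the network in \cite{KirSil94} has edges $1\to2$, $2\to3$, $2\to4$, $3\to1$ and $4\to1$. System (\ref{eq:system}) has
$$
p_1=x_1^2+2x_3^2+2x_4^2,\quad p_2=x_2^2+2x_1^2,\quad p_3=x_3^2+2x_2^2,\quad p_4=x_4^2+2x_2^2 .
$$
The closed network $\Sigma'$ consists of the three circles $S_1$, $S_3$, $S_4$ and the two-sphere $S_2$ in the hyperplane $x_1=0$. A point of $S_2$ with $x_2\neq0$ lies in $C_{23}$ if $|x_3|>|x_4|$ and in $C_{24}$ if $|x_4|>|x_3|$. If $|x_3|=|x_4|\neq0$, it converges to the only separating node, $\zeta=(0,0,\pm1,\pm1)/\sqrt2$.

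The eigenvalues at $\zeta$ are $-1$ and $1$ in the $(x_3,x_4)$-plane, $-1/2$ along $e_2$ and $3/2$ along $e_1$. The last one prevents $\Sigma'$ from being clean, as also happens in \cite[Section 4.1]{ACL20}. Proposition~\ref{prop:clean} changes it to $-1/4$ and leaves the flow on $\Sigma'$ untouched.

\section{Discussion}\label{sec:discussion}

The monotonicity behind our proof is already present in the cubic system of \cite{ACL20}, which can be written as
$$
\dot x_k=x_k\Big(1-(1+\eta)|x|^2+\eta x_k^2+(\epsilon+\eta)\sum_{i\to k}x_i^2\Big).
$$
For $\epsilon=\eta$ this differs from $\epsilon f$ by a radial vector field. For any $\epsilon,\eta>0$ the identities (\ref{eq:ratios}) hold on $Q_j$, with right-hand sides $\eta x_i^2+\epsilon x_j^2$ and $\eta(x_i^2-x_k^2)$. The advantage of an invariant unit sphere is that convergence of ratios is then convergence of points, and the closed network can be written down directly.

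Both identities rely on (\ref{eq:star}). Our argument therefore does not address \cite[Conjecture 6.1]{ACL20}, which allows 2-cycles and $\Delta$-cliques. Cleanness is necessary for asymptotic stability of a compact network \cite{Fie17}, and it would be interesting to know for which choices of coefficients networks like that of Proposition~\ref{prop:clean} are attracting.

\end{document}
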